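# A short proof of Grujić's sparseness criterion for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grujić proved that a solution of the 3D Navier–Stokes equations cannot blow up if, through every point, there is a short segment on which a super-level set of the solution is sparse. His proof rests on harmonic measure and on Solynin's solution of Segawa's extremal problem. We prove the theorem, with exactly the same constants, by applying the maximum modulus principle to one explicit function. We also show that when the absolute constant in the statement is taken large, the theorem follows from the mean value theorem, with no analyticity at all.

## 1. The theorem

Consider mild solutions of

$$u_t+(u\cdot\nabla)u=-\nabla p+\Delta u,\qquad \nabla\cdot u=0\qquad\text{in }\mathbb R^3 .$$

A solution that is regular on $(0,T^*)$ belongs to $C((0,T^*);L^\infty)$. By uniqueness, it agrees after any time $t\in(0,T^*)$ with the mild solution starting from $u(t)$.

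The criterion is stated in terms of a constant $c_0>1$, which is specified only by the following property.

> **(A)** For every divergence-free $u_0\in L^\infty$, the mild solution exists for $0<\tau\le (c_0\|u_0\|_\infty)^{-2}$. At each such time, $u(\cdot,\tau)$ extends holomorphically to $\{x+iy\in\mathbb C^3:|y|<\sqrt\tau/c_0\}$, and the extension is bounded by $c_0\|u_0\|_\infty$.

Such constants exist by [6], and (A) persists when $c_0$ is increased. We prove the theorem for every such constant.

Write

$$N(t)=\|u(t)\|_\infty,\qquad \theta(t)=\frac1{c_0^2N(t)^2}\in(0,\infty].$$

For $0<\delta<1$ put

$$h=h(\delta)=\frac2\pi\arcsin\frac{1-\delta^2}{1+\delta^2}=1-\frac4\pi\arctan\delta. \tag{1}$$

The two expressions agree because $\frac{1-\delta^2}{1+\delta^2}=\cos(2\arctan\delta)$.

**Theorem 1** (Grujić [4, Theorem 4.1]). *Let $c_0>1$ satisfy (A), and let $u$ be regular on $(0,T^*)$. Assume that either*

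*(i) $t+\theta(t)\ge T^*$ for some $t\in(0,T^*)$; or*

*(ii) condition (i) fails, and there is $\epsilon\in(0,T^*)$ such that for every $t\in(T^*-\epsilon,T^*)$ some $s=s(t)\in[t+\theta(t)/4,\ t+\theta(t)]$ has the following property.*

> **(S)** *For every $x_0\in\mathbb R^3$ there are a unit vector $d$ and numbers*
> $$0<\delta<1,\qquad \alpha\ge\frac{1-h(\delta)}{h(\delta)},\qquad 0<r\le\frac{\sqrt{\theta(t)}}{2c_0}$$
> *such that*
> $$\bigl|\{\xi\in(-1,1):\ |u(x_0+\xi rd,s)|>c_0^{-\alpha}N(t)\}\bigr|\le2\delta .$$

*Then $T^*$ is not a singular time: for some $\gamma>0$ the solution continues to $(0,T^*+\gamma)$, and it belongs to $L^\infty((a,T^*+\gamma);L^\infty)$ for every $a\in(0,T^*)$.*

Here $\sqrt{\theta(t)}/(2c_0)=1/(2c_0^2\|u(t)\|_\infty)$. In the language of [4], (S) says that the set $\{|u(\cdot,s)|>c_0^{-\alpha}N(t)\}$ is *linearly $\delta$-sparse around $x_0$ at scale $r$ in the weak sense*. All of $d,\delta,\alpha,r$ may depend on $x_0$ and $t$.

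## 2. Earlier proofs, and what is new

Grujić restricts the solution to a complex line and applies the two-constants theorem on a slit disc. He bounds the harmonic measure of the slits using its conformal invariance, its monotonicity, and a theorem of Solynin [9]. That theorem identifies the subset of a diameter, of given length, with the least harmonic measure at the centre. It solved a problem of Segawa, after special cases due to Beurling and to Essén and Haliste (see [4] for the history). It is the deep ingredient of the argument, and it is proved through a symmetrization-type comparison theorem for harmonic measures. Later versions of the criterion take the same route, from [2, 3] to the 2026 paper [5].

Albritton and Bradshaw [1] gave a simple heat-kernel proof of a related criterion. As they point out, their hypotheses differ from those of Theorem 1. They assume volumetric rather than linear sparseness, and they have no time lag. They also require small sparseness parameters and a single scale for all points. I know of no earlier proof of Theorem 1 itself that avoids Solynin's theorem.

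This paper makes two contributions.

1. **Section 3 is a complete proof of Theorem 1.** Beyond property (A), which is part of the statement, its only tool is the maximum modulus principle. It uses no harmonic measure, Dirichlet problem, two-constants theorem or symmetrization theorem. The inequality in Lemma 2 is known, since it follows from [9] and the two-constants theorem. Its direct proof is, to my knowledge, new. The restriction to a line and the iteration in time are as in [4].

2. **Section 4 is a real-variable proof for all large $c_0$.** It takes a few lines, does not use analyticity, and allows a weaker hypothesis than (S). It is not needed for Section 3.

The proof of Lemma 2 borrows two classical ideas. Multiplying by a power with a holomorphic exponent is the device of the three-lines theorem. Mapping the complement of a linear set into a strip by a Cauchy integral is the device in Pommerenke's computation of the analytic capacity of linear sets [8].

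## 3. Proof of Theorem 1

Let $\mathbb D$ be the open unit disc. We use the maximum modulus principle in its usual form: if $g$ is holomorphic on a bounded open set and $\limsup|g|\le M$ at every boundary point, then $|g|\le M$.

**Lemma 2.** *Let $0<M\le B$ and $0<\delta<1$. Let $f$ be holomorphic in $\mathbb D$ with $|f|\le B$, and suppose that $|\{x\in(-1,1):|f(x)|>M\}|\le2\delta$. Then*

$$|f(0)|\le M^{h}B^{1-h},\qquad h=h(\delta).$$

*Proof.* Let $E=\{x\in(-1,1):|f(x)|\le M\}$. For small $\eta>0$, let $K$ be the compact set $E\cap\{\eta\le|x|\le1-\eta\}$. Define

$$G(z)=\frac12\int_K\Bigl(\frac1{x-z}+\frac z{1-xz}\Bigr)\operatorname{sgn}x\,dx .$$

This function is continuous on $\overline{\mathbb D}\setminus K$ and holomorphic in $\mathbb D\setminus K$. It has two properties.

(a) *$\operatorname{Re}G=0$ on the unit circle.* Indeed, for $|z|=1$ we have $\frac z{1-xz}=-\frac1{x-\bar z}$, so the integrand is purely imaginary.

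(b) *$|\operatorname{Im}G|<\pi/2$ everywhere.* If $z$ is real, so is $G(z)$. If $y=\operatorname{Im}z\ne0$, then

$$2|\operatorname{Im}G(z)|<\int_{-1}^1\frac{|y|\,dx}{|x-z|^2}+\int_{-1}^1\frac{|y|\,dx}{|1-xz|^2}=\int_{-\infty}^\infty\frac{|y|\,dx}{|x-z|^2}=\pi,$$

where we substituted $x\mapsto1/x$ in the second integral.

Thus $w=e^{-G}$ lies in the right half-plane, and $|w|=1$ on the unit circle. In the right half-plane the function $\arctan w=\frac1{2i}\operatorname{Log}\frac{1+iw}{1-iw}$ is holomorphic, and

$$\operatorname{Re}\arctan w=\tfrac12\operatorname{Arg}\bigl(1-|w|^2+2i\operatorname{Re}w\bigr).$$

This is positive, and it equals $\pi/4$ when $|w|=1$. Hence

$$\Phi=\frac4\pi\arctan e^{-G}$$

satisfies $\operatorname{Re}\Phi>0$ everywhere and $\operatorname{Re}\Phi=1$ on the unit circle.

Now consider the holomorphic function $g=f\cdot(M/B)^{\Phi}$ on $\mathbb D\setminus K$. At points of $K$ we have $\limsup|g|\le M$, because $|g|\le|f|$. At points of the unit circle we have $\limsup|g|\le B\cdot(M/B)=M$. Therefore $|g(0)|\le M$, that is,

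$$|f(0)|\le M\,(B/M)^{\Phi(0)},\qquad \Phi(0)=\frac4\pi\arctan\exp\Bigl(-\frac12\int_K\frac{dx}{|x|}\Bigr).$$

Let $\eta\to0$. Since $|E|\ge2(1-\delta)$ and $1/|x|$ decreases with $|x|$,

$$\frac12\int_K\frac{dx}{|x|}\ \longrightarrow\ \frac12\int_E\frac{dx}{|x|}\ \ge\ \int_\delta^1\frac{dx}x=\log\frac1\delta,$$

where the limit may be $+\infty$. So $\lim\Phi(0)\le\frac4\pi\arctan\delta=1-h$ by (1), and the lemma follows. ∎

*Proof of Theorem 1.*

**Step 1: if $t$ and $s$ are as in (ii), then $N(s)\le N(t)$.** Note that $N(t)>0$, since (i) fails. Fix $x_0$ and take $d,\delta,\alpha,r$ from (S). Choose a unit vector $e\in\mathbb R^3$ with $e\cdot u(x_0,s)=|u(x_0,s)|$.

Since $s-t\ge\theta(t)/4$, we have $r\le\sqrt{s-t}/c_0$. So by (A), the function

$$f(z)=\frac{e\cdot u(x_0+zrd,\,s)}{N(t)}$$

is holomorphic in $\mathbb D$ and bounded by $c_0$. By (S), Lemma 2 applies with $B=c_0$ and $M=c_0^{-\alpha}$. It gives

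$$\frac{|u(x_0,s)|}{N(t)}=f(0)\le c_0^{\,1-h-\alpha h}\le1 .$$

As $x_0$ was arbitrary, $N(s)\le N(t)$.

**Step 2: continuation.** Suppose that (ii) holds. Pick $t_0\in(T^*-\epsilon,T^*)$ and set $t_{n+1}=s(t_n)$. Because (i) fails, $t_{n+1}\le t_n+\theta(t_n)<T^*$ for all $n$. By Step 1, $N(t_n)\le N(t_0)$, so

$$t_{n+1}-t_n\ge\theta(t_n)/4\ge\theta(t_0)/4>0 .$$

Then $t_n\to\infty$, a contradiction.

Hence (i) holds for some $t$. By (A), $N\le c_0N(t)$ on $[t,T^*)$, so $\theta$ has a positive lower bound there. Choose $t'\in[t,T^*)$ with $t'+\theta(t')>T^*$. Applying (A) at time $t'$ continues $u$ as a bounded solution beyond $T^*$. Finally, $u$ is bounded on compact subintervals of $(0,T^*)$ because it is regular. ∎

**The vorticity version.** The same proof gives the companion result [4, Theorem 4.2] for $\omega=\operatorname{curl}u$. Its constant $d_0$ is specified by the analogue of (A) for $\omega$, with existence time $1/(d_0^2\|\omega_0\|_\infty)$. Replace $u$ by $\omega$ and $c_0$ by $d_0$, and set

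$$N(t)=\|\omega(t)\|_\infty,\qquad\theta(t)=\frac1{d_0^2N(t)}.$$

The restriction $r\le\sqrt{\theta(t)}/(2d_0)$ becomes $r\le1/(2d_0^2\|\omega(t)\|_\infty^{1/2})$, exactly as in [4]. Steps 1 and 2 apply word for word.

**Where $G$ comes from.** For Solynin's extremal set $[-1,-\delta]\cup[\delta,1]$, the integral defining $G$ gives

$$e^{-G(z)}=\sqrt{\frac{\delta^2-z^2}{1-\delta^2z^2}},$$

and $1-\operatorname{Re}\Phi$ is exactly the harmonic measure of the two slits. For a general $K$, the function $1-\operatorname{Re}\Phi$ is still harmonic, at most $1$, and zero on the circle. It is therefore an explicit minorant of the harmonic measure of $K$. This is why we obtain the sharp exponent $h$ without comparing the harmonic measures of different sets.

## 4. For large $c_0$, the mean value theorem suffices

The value of $c_0$ is not fixed in [4]. If one is content to take it large, complex analysis can be dropped altogether. We need only the basic local existence and smoothing estimate for bounded data; see [7, Section 4, in particular Proposition 4.1].

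> **(L)** There is an absolute constant $L\ge1$ such that, for every divergence-free $u_0\in L^\infty$, the mild solution exists for $0<\tau\le(L\|u_0\|_\infty)^{-2}$ and satisfies
> $$\|u(\tau)\|_\infty\le L\|u_0\|_\infty,\qquad\|\nabla u(\tau)\|_\infty\le L\,\tau^{-1/2}\|u_0\|_\infty .$$

**Proposition 3.** *Theorem 1 holds for every $c_0\ge L+1$, without assuming (A). Moreover, (S) may be replaced by the following weaker condition.*

> **(P)** *For every $x_0\in\mathbb R^3$ there are $\delta\in(0,1)$ and a single point $y\in\mathbb R^3$ with*
> $$|y-x_0|\le\delta\,\frac{\sqrt{\theta(t)}}{2c_0},\qquad|u(y,s)|\le c_0^{-\delta}N(t).$$

*Proof.* We first check that (S) implies (P). The set of $\xi$ in (S) is open and has measure at most $2\delta$, so it cannot contain $[-\delta,\delta]$. Hence some $y=x_0+\xi rd$ with $|\xi|\le\delta$ satisfies $|u(y,s)|\le c_0^{-\alpha}N(t)$. By (1) and the concavity of $\arctan$ on $[0,1]$,

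$$\alpha\ge1-h=\frac4\pi\arctan\delta\ge\delta .$$

This gives (P).

Now assume (P). Since $s-t\ge\theta(t)/4$, we have $|y-x_0|\le\delta\sqrt{s-t}/c_0$. By convexity, $c_0^{-\delta}\le1-\delta+\delta/c_0$. Since $c_0\ge L$, we may apply (L) on $[t,s]$, and the mean value theorem gives

$$\frac{|u(x_0,s)|}{N(t)}\le c_0^{-\delta}+\frac{L\,|y-x_0|}{\sqrt{s-t}}\le1-\delta+\delta\,\frac{1+L}{c_0}\le1 .$$

Thus $N(s)\le N(t)$, which is the conclusion of Step 1. Step 2 uses (A) only for existence on $[t,t+\theta(t)]$ with the bound $c_0N(t)$, and (L) supplies both. ∎

The observation that a gradient bound limits how sparse a function can be appears, for volumes, in a footnote of [1]. Proposition 3 shows that for large $c_0$ this effect accounts for the whole criterion, for every $\delta\in(0,1)$.
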